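\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\vf}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\bx}{\bm x}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{Diam}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Collapsing Calabi-Yau hypersurfaces via the maximum principle]
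{Collapsing Calabi-Yau hypersurfaces and their bubbles\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sun and Zhang on the Calabi-Yau metrics of projective
hypersurfaces degenerating to a transverse union of two Fano hypersurfaces. The whole theorem is
recovered in every dimension: the diameter estimate, the measured Gromov-Hausdorff limit, the singular
fibration, and the Tian-Yau and Taub-NUT bubbles. No approximate metric is built across the neck and no
linearized operator is inverted. We compare the Calabi-Yau potential with an explicit function by the
maximum principle, and then prove that the Taub-NUT model is stable under uniformly small changes of its
potential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Fix $n\ge2$ and positive integers $d_1,d_2$ with $d_1+d_2=n+2$. Given homogeneous polynomials $f_1,f_2,f$
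on $\PP=\C\PP^{n+1}$ of degrees $d_1,d_2,n+2$, consider the hypersurfaces
\[
X_t=\{F_t=0\},\qquad F_t=f_1f_2+tf .
\]
We make the genericity assumptions of \cite{SZ}:
\begin{enumerate}[(i)]
\item the hypersurfaces $Y_i=\{f_i=0\}$ are smooth;
\item $X_t$ is smooth when $0<|t|\ll1$;
\item the intersection $D=\{f_1=f_2=0\}$ is transverse;
\item the intersection $H=\{f_1=f_2=f=0\}$ is transverse.
\end{enumerate}
Then $D$ is a connected anticanonical divisor in each of the Fano manifolds $Y_i$, and $Z_i=Y_i\setminus D$
carries the complete Ricci-flat metric $\omega_{TY,i}$ of Tian and Yau \cite{TY}. Note that $H\subset X_t$
for every $t$. Let $\omega_{CY,t}\in2\pi c_1(\cO(1)|_{X_t})$ be the Ricci-flat K\"ahler metric given by
Yau's theorem \cite{Yau}. We write $\tilde\omega_{CY,t}$ for its multiple of diameter one and $\nu_t$ for
its volume measure, normalized to mass one. Put $x_*=d_1/(d_1+d_2)$.

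Our purpose is to give a simple proof of the following result. It is Theorem 1.1 of Sun and Zhang
\cite{SZ}, with the constants and the scales of the bubbles made explicit.

\begin{theorem}\label{t:main}
As $t\to0$ the following hold.
\begin{enumerate}
\item \emph{(Diameter)} We have
\[
\frac{\diam(X_t,\omega_{CY,t})}{(\log|t|^{-1})^{1/2}}\longrightarrow
\frac{2}{n+1}\Big(\frac{n(n+2)}{d_1d_2}\Big)^{1/2}.
\]
\item \emph{(Limit space)} The measured Gromov-Hausdorff limit of $(X_t,\tilde\omega_{CY,t},\nu_t)$ is
$([0,1],dx^2,\nu)$, where
\[
d\nu=\frac{2n}{n+1}(n+2)^{\frac{n-1}{n+1}}\,
\min\Big\{\frac{x}{d_1},\frac{1-x}{d_2}\Big\}^{\frac{n-1}{n+1}}dx .
\]
\item \emph{(Fibration)} There are continuous surjections $\cF_t:X_t\to[0,1]$ with these properties.
\begin{enumerate}[(a)]
\item $\big|d_{\tilde\omega_{CY,t}}(\bx,\bx')-|\cF_t(\bx)-\cF_t(\bx')|\big|\to0$ uniformly in
$\bx,\bx'\in X_t$.
\item The fiber $\cF_t^{-1}(x)$ is a circle bundle over $D$. Its first Chern class is $c_1(\cO(d_2)|_D)$
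for $0<x<x_*$ and $c_1(\cO(-d_1)|_D)$ for $x_*<x<1$.
\item The fiber $\cF_t^{-1}(x_*)$ is a singular circle fibration over $D$, whose circles shrink to points
exactly along $H$. There are numbers $\eps\asymp(\log|t|^{-1})^{-1/2}$ such that, for any $\bx_t\in H$, the
pointed manifolds $(X_t,\eps^{-2}\omega_{CY,t},\bx_t)$ converge smoothly to the product of the Taub-NUT
space with the flat $\C^{n-2}$.
\item There are numbers $\lambda_i\asymp(\log|t|^{-1})^{-1/n}$ such that
$(X_t,\lambda_i^{-1}\omega_{CY,t})$, based in $\cF_t^{-1}(0)$ for $i=1$ and in $\cF_t^{-1}(1)$ for $i=2$,
converges smoothly to $(Z_i,\omega_{TY,i})$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite{SZ}, which followed the K3 construction of \cite{HSVZ1}, is by gluing. It expands a
Green's current to high order along a submanifold of codimension three, builds from it a neck metric with
circle symmetry, and transfers this metric to a birational modification of the family. The result is then
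corrected in weighted H\"older spaces, with the help of the Liouville theorems of \cite{SZ2}. None of these
steps is needed below.

Some parts of the picture have since been obtained without gluing, and for more general families. Li and
Tosatti \cite{LT1} found the order of growth of the diameter. Li \cite{Li2} determined the K\"ahler
potential up to an error $o(\log|t|^{-1})$, and Li and Tosatti \cite{LT2} deduced convergence of the metric
on a region of almost full measure. These works are the closest to ours in method, although we do not use
their results. They do not identify the bubbles, which occupy a vanishing fraction of the volume. To our
knowledge, the gluing argument has remained the only proof of (3c) and (3d). Tian-Yau bubbles in other
degenerations have also been found by gluing \cite{BG,LLV}.

\subsection{Outline of the proof of the main theorem}

The proof has three parts.

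First we determine the potential of $\omega_{CY,t}$ up to an error $o(1)$ (Theorem \ref{t:C0}). The
comparison function is a multiple of the Tian-Yau potential on either side of $X_t$, the multiples being
dictated by the total volume. The two sides reach all the way to the middle of the neck, where the
comparison function need not even be continuous. By the maximum principle the error is almost extremal in
the middle. There it converges to a subharmonic function on $D\times\R$ which attains its maximum, and is
therefore constant. The only troublesome points lie over $H$, and a single barrier, essentially
$|f|^{1/2}$, keeps the extrema away from them.

Secondly, Savin's theorem turns this estimate into convergence of the metric along the two sides of the
neck. The Harnack inequality then makes the error decay geometrically towards the ends, which gives the
Tian-Yau bubbles. Volume comparison shows that the regions left out have small diameter, which gives the
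Gromov-Hausdorff limit.

Thirdly, the Taub-NUT bubble comes from a local statement (Theorem \ref{t:stability}). Suppose that a
solution of the Monge-Amp\`ere equation is uniformly close to the Taub-NUT potential on a ball much larger
than the Taub-NUT circle. Then, after holomorphic changes of coordinates, it stays close at all smaller
scales down to that of the circle. The proof uses the same barrier. This statement replaces the construction
of the neck metric.

Several of the techniques are borrowed. Applying Savin's theorem after unwrapping short circles, and using
volume comparison to control the remaining set, are ideas from Li's work on the SYZ conjecture \cite{Li1}.
Subharmonicity is combined with an Alexandrov-Bakelman-Pucci estimate in \cite{LT2}, and the form of that
estimate used here comes from B{\l}ocki \cite{Bl}. The iteration of Section \ref{s:stability}, in which
harmonic quadratic polynomials are absorbed by automorphisms and a barrier prevents concentration on a
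singular set, follows a scheme of Sz\'ekelyhidi \cite{Sz} and Chiu-Sz\'ekelyhidi \cite{CS} for
non-collapsed metrics. The Taub-NUT potential is LeBrun's \cite{Le}, and the length of the two sides is
fixed by matching Calabi ans\"atze, as in \cite{SZ,Li2}.

\subsection{Organization of the paper}

Section \ref{s:models} states the two results that we quote, namely Savin's theorem and the existence and
asymptotics of the Tian-Yau metric. It also describes the Taub-NUT model and the barrier. Apart from these
and Yau's theorem we use only textbook facts: Schauder and Harnack estimates \cite{GT}, compactness and
removable singularities for subharmonic functions \cite{Ho}, and the Bishop-Gromov inequality.
Section \ref{s:stability} proves the stability of the Taub-NUT model. Section \ref{s:neck} defines the
comparison function, and Section \ref{s:comparison} compares it with the true potential.
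Theorem \ref{t:main} is proved in Section \ref{s:proof}, and Section \ref{s:remarks} contains some remarks.

We write $dd^c=\sq\p\bp$, and $|\Omega|^2=(\sq)^{m^2}\Omega\wedge\bar\Omega$ for a holomorphic $m$-form. The
Riemannian metric of $\omega$ is $\omega(\cdot,J\cdot)$. In given coordinates, the determinant of
$\sq\sum\omega_{k\bar l}\,dx_k\wedge d\bar x_l$ means $\det(\omega_{k\bar l})$. The constants $C,c>0$ do not
depend on $t$, and $O(\eps^\infty)$ means $O(\eps^m)$ for every $m$.

\section{Local estimates and model spaces}\label{s:models}

This section collects the local tools and the two model geometries.

\subsection{Two local estimates}

The first tool is Savin's small perturbation theorem, combined with Schauder estimates and specialized to
the complex Monge-Amp\`ere equation.

\begin{theorem}[Savin \cite{Sa}; see also {\cite[Theorem 4.8]{Li3}}]\label{t:savin}
Let $U_j$ and $V$ be smooth plurisubharmonic functions on a domain in $\C^n$ with
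$\det dd^cU_j=\det dd^cV=1$. If $U_j\to V$ locally uniformly, then $U_j\to V$ in $C^\infty_{loc}$.
\end{theorem}

\begin{corollary}\label{c:savin}
Let $\varpi_j$ be K\"ahler forms on a domain in $\C^n$, converging in $C^\infty_{loc}$ to a K\"ahler form
$\varpi$ of determinant one. Suppose that $\varpi_j+dd^c\vf_j$ is K\"ahler of determinant one and that
$\vf_j\to0$ locally uniformly. Then $\vf_j\to0$ in $C^\infty_{loc}$, and
\[
a_j^{k\bar l}\,\p_k\p_{\bar l}\vf_j=-\log\det\varpi_j
\]
with coefficients $a_j$ converging in $C^\infty_{loc}$ to the inverse matrix of $\varpi$.
\end{corollary}

\begin{proof}
On a ball the forms $\varpi_j$ have smoothly convergent potentials, so Theorem \ref{t:savin} applies. For
the equation take $a_j=\int_0^1(\varpi_j+s\,dd^c\vf_j)^{-1}ds$.
\end{proof}

The second tool says that a minimum cannot be too sharp.

\begin{lemma}[cf.\ \cite{Bl}]\label{l:abp}
Let $U,V$ be smooth on a closed ball of radius $r$ in $\C^n$. Assume that $U$ is plurisubharmonic with
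$\det dd^cU=1$, that $dd^cV\ge\frac14dd^c|x|^2$, and that $U-V$ attains its minimum $m$ at the center. Then
for $0<\gamma\le r^2/4$ the set $\{U-V\le m+\gamma\}$ has measure at least $c_n(\gamma/r)^{2n}$.
\end{lemma}

\begin{proof}
Let the center be $0$ and put $v=U-V+\gamma|x|^2/r^2$. If $e\in\R^{2n}$ and $|e|<\gamma/r$, then $v-e\cdot x$
equals $m$ at $0$ and exceeds $m$ on the boundary, so it has an interior minimum point. At that point
$\nabla v=e$, $D^2v\ge0$ and $U-V\le v\le m+\gamma$. Also $0\le dd^cv\le dd^cU$ there, so
$\det D^2v\le4^n(\det dd^cv)^2\le4^n$. The area formula for $\nabla v$ finishes the proof.
\end{proof}

\subsection{Tian-Yau metrics}

It is convenient to write
\[
s_1=f_2,\quad k_1=d_2,\qquad s_2=f_1,\quad k_2=d_1,
\]
so that $s_i$ has degree $k_i$ and cuts out $D$ in $Y_i$. Fix a Hermitian metric on $\cO(1)$ whose curvature
form $\omega_\PP$ is K\"ahler and restricts on $D$ to the Ricci-flat metric $\omega_D$. Let $\Omega_\PP$ be a
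nowhere vanishing section of $K_\PP\otimes\cO(n+2)$. Denote by $\Omega_t$ the residue of $\Omega_\PP/F_t$ on
the smooth part of $X_t$, and by $\Omega_D$ the double residue of $\Omega_\PP/F_0$ on $D$. We scale
$\Omega_\PP$ so that $\omega_D^{n-1}=(n-1)!\,|\Omega_D|^2$.

The next statement serves as the definition of $\omega_{TY,i}$. Existence is due to Tian and Yau and the
exponential decay to Hein \cite{He}; see \cite[Section 3]{HSVZ1} and \cite[Theorem 2.9]{HSVZ2}.

\begin{theorem}[\cite{TY,He}]\label{t:TY}
For $i=1,2$ there are a constant $c_i\in\R$ and a smooth function $\Theta_i$ on $Z_i$ such that
$\omega_{TY,i}=dd^c\Theta_i$ is a complete K\"ahler metric,
\[
\omega_{TY,i}^n=(n-1)!\,k_i^{n-1}|\Omega_0|^2,
\]
and, with $a_i=c_i-\log|s_i|^2$, for every $m\ge0$
\[
\Big|\nabla^m\Big(\Theta_i-\frac n{n+1}a_i^{\frac{n+1}n}\Big)\Big|_{\omega_{TY,i}}=O(e^{-c\sqrt{a_i}})
\qquad\text{as }a_i\to\infty .
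\]
\end{theorem}

We regard $a_i$ as a function on $\PP\setminus\{s_i=0\}$. There $dd^ca_i=k_i\omega_\PP$, and where $a_i>0$
\begin{equation}\label{e:calabi}
dd^c\Big(\frac n{n+1}a_i^{\frac{n+1}n}\Big)
=k_ia_i^{\frac1n}\omega_\PP+\frac1na_i^{\frac1n-1}\sq\,\p a_i\wedge\bp a_i .
\end{equation}
In particular $\omega_{TY,i}\ge c\,\omega_\PP$ on $Z_i$, and in fixed charts of $Y_i$ the $C^3$ norm of
$\Theta_i$ on $\{a_i\le R\}$ is at most $Ce^{CR}$.

\subsection{The Taub-NUT model and the barrier}\label{ss:TN}

Give $\C^n$ coordinates $(u_1,u_2,w')$ with $w'\in\C^{n-2}$, and put $y=u_1u_2$ and $w=(y,w')\in\C^{n-1}$.
For $0<\eps\le1$ define functions $p,q\ge0$ and $z$ by
\[
|u_1|^2=p\,e^{z/\eps},\qquad|u_2|^2=q\,e^{-z/\eps},\qquad z=p-q .
\]
They are smooth, since $z$ is the unique root of the strictly increasing function
$z-|u_1|^2e^{-z/\eps}+|u_2|^2e^{z/\eps}$. We have $pq=|y|^2$ and $p+q=(z^2+4|y|^2)^{1/2}$. Set
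$\Pi=(z,w):\C^n\to\R\times\C^{n-1}$ and $\|(z,w)\|^2=\frac12z^2+|w|^2$, and define
\begin{equation}\label{e:Phi}
\Phi_\eps=\eps(p+q)+\tfrac12(p^2+q^2)+|w'|^2=\|\Pi\|^2+\eps(p+q),\qquad\beta_\eps=dd^c\Phi_\eps .
\end{equation}
By \cite{Le}, $\beta_\eps$ is the product of a Taub-NUT metric on $\C^2$ with the flat metric on $\C^{n-2}$.

We record the formulas that will be used. Let $l_i=\log|u_i|^2$ and $\Sigma=\eps+p+q$. Where $y\ne0$, direct
differentiation gives
\begin{equation}\label{e:first}
\frac{\p\Phi_\eps}{\p l_1}=p(\eps+q),\qquad\frac{\p\Phi_\eps}{\p l_2}=q(\eps+p),\qquad
dz=\frac\eps\Sigma\,(p\,dl_1-q\,dl_2),
\end{equation}
\[
\Big(\frac{\p^2\Phi_\eps}{\p l_i\p l_j}\Big)^{-1}
=\frac1\Sigma\begin{pmatrix}1/p&0\\0&1/q\end{pmatrix}
+\frac{\eps+\Sigma}{\eps^2\Sigma}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
The last matrix has determinant $(\eps^2pq)^{-1}$. It follows that on all of $\C^n$
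\begin{equation}\label{e:second}
\det\beta_\eps=\eps^2,\qquad|dy|^2_{\beta_\eps}=\frac{p+q}\Sigma\le1,\qquad
|\p\Phi_\eps|^2_{\beta_\eps}=\frac{p(\eps+p)^2+q(\eps+q)^2}\Sigma+|w'|^2\le2\Phi_\eps .
\end{equation}
In particular $dd^c|w|^2\le\beta_\eps$.

An \emph{$\eps$-solution} is a smooth plurisubharmonic function $U$ on an open subset of $\C^n$ with
$\det dd^cU=\eps^2$. Let $B_\eps(r)=\{\Phi_\eps<r^2\}$ and $\Lambda_r(u_1,u_2,w')=(\sqrt r\,u_1,\sqrt
r\,u_2,rw')$. Then $r^{-2}\Phi_\eps\circ\Lambda_r=\Phi_{\eps/r}$, and $U\mapsto r^{-2}U\circ\Lambda_r$ takes
$\eps$-solutions on $B_\eps(r)$ to $(\eps/r)$-solutions on $B_{\eps/r}(1)$.

Put $\xi=\eps\log u_1$. We call $(\xi,w)$ \emph{unwrapped coordinates}. They are coordinates on a covering
of $\{y\ne0\}$, with deck transformation $\xi\mapsto\xi+2\pi\sq\,\eps$, and in them an $\eps$-solution
satisfies $\det dd^cU=1$. Since $\xi+\bar\xi=z+\eps\log p$, we have as $\eps\to0$
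\begin{equation}\label{e:flat}
z\to\xi+\bar\xi,\qquad\Phi_\eps\to\tfrac12(\xi+\bar\xi)^2+|w|^2\qquad\text{in }C^\infty_{loc}(\{y\ne0\}).
\end{equation}
Across $\{y=0\}$ a uniform statement survives: wherever $|y|$ and one of the two sides stay bounded,
\begin{equation}\label{e:absz}
|z|=\max\{\eps\log|u_1|^2,\ \eps\log|u_2|^2,\ 0\}+o(1).
\end{equation}
Indeed, if $z\ge0$ then the maximum equals $(z+\eps\log p)_+$ and $z\le p\le z+|y|$. The case $z\le0$ is
symmetric.

The following lemma is our only means of control near $\{y=0\}$.

\begin{lemma}[Barrier]\label{l:barrier}
Let $0<\eps\le1$, $0<\sigma\le\frac12$ and $\kappa>0$. Let $U$ be an $\eps$-solution and let $V$ be smooth
with $(1-\sigma)\beta_\eps\le dd^cV\le(1+\sigma)\beta_\eps$. For either sign, at a local maximum of
$\pm(U-V)+\kappa|y|^{1/2}$ we have
\[
|y|\ge\min\{\tfrac12,\ c_n\kappa^2/\sigma^2\}.
\]
\end{lemma}

\begin{proof}
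At a point with $y=0$, the function $|y|^{1/2}$ is at least $c|s|$ along the line
$s\mapsto(u_1+s,u_2+s,w')$ for small real $s$. So no smooth function touches it from above, and $y\ne0$ at
the maximum. Suppose that $0<|y|\le\frac12$ there. The form $\kappa\,dd^c|y|^{1/2}$ is nonnegative of rank
one. By \eqref{e:second} and $p+q\ge2|y|$, its trace with respect to $\beta_\eps$ is
\[
\tau=\frac\kappa{16}|y|^{-3/2}\,\frac{p+q}{\eps+p+q}\ge\frac\kappa{16}|y|^{-1/2}.
\]
For the upper sign, $0<dd^cU\le(1+\sigma)\beta_\eps-\kappa\,dd^c|y|^{1/2}$ at the maximum, so
$1\le(1+\sigma)^{n-1}(1+\sigma-\tau)$. For the lower sign,
$dd^cU\ge(1-\sigma)\beta_\eps+\kappa\,dd^c|y|^{1/2}$, so $1\ge(1-\sigma)^{n-1}(1-\sigma+\tau)$. In both cases
$\tau\le C_n\sigma$.
\end{proof}

\section{Stability of the Taub-NUT model}\label{s:stability}

This section is local and does not involve $X_t$. Call a biholomorphism $g$ of $\C^n$ \emph{admissible} if
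it has constant Jacobian, fixes the origin and preserves $\{u_1=u_2=0\}$. Put $J(g)=|\det dg|^{-2/n}$. If $U$
is an $\eps$-solution and $P$ is pluriharmonic, then $J(g)\,U\circ g+P$ is again an $\eps$-solution. Our goal
is the following.

\begin{theorem}\label{t:stability}
Let $\eps_j,\delta_j\to0$ be positive, and let $U_j$ be $\eps_j$-solutions on $B_{\eps_j}(1)$ with
$|U_j-\Phi_{\eps_j}|\le\delta_j$. Then there are admissible maps $g_j$ such that each compact subset of
$\C^n$ is mapped into $B_{\eps_j}(1)$ for large $j$, and
\[
\eps_j^{-2}\,g_j^*dd^cU_j\longrightarrow\beta_1\qquad\text{in }C^\infty_{loc}(\C^n).
\]
\end{theorem}

\subsection{Harmonic polynomials and admissible maps}

By \eqref{e:flat}, the linearized equation in the limit $\eps\to0$ is governed by the operator
$\Delta_0=\p_z^2+\sum_k\p_{w_k}\p_{\bar w_k}$ on $\R\times\C^{n-1}$. Its solutions of degree at most two all
come from changes of coordinates.

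\begin{lemma}\label{l:variation}
Let $Q$ be a real polynomial of degree at most two with $\Delta_0Q=0$. For $0<\eps\le1$ and small $s>0$ there
are an admissible $g$ and a pluriharmonic $P$ such that $J(g)=1+O(s)$ and, on $B_\eps(1)$,
\[
\Pi\circ g=\Pi+O(s),\qquad J(g)\,\Phi_\eps\circ g+P=\Phi_\eps+s\,Q\circ\Pi+O\big(s(s+\eps)\big).
\]
The smallness of $s$ and the implied constants depend only on $n$ and on a bound for the coefficients of $Q$.
\end{lemma}

\begin{proof}
Any real polynomial of degree at most two can be written as
\[
Q=-\varsigma\|(z,w)\|^2+Q_1+\Rea P_0(w),\qquad
Q_1=4\alpha|y|^2+2z\Rea\ell(w)+2\Rea\langle Sw'+yv,w'\rangle .
\]
Here $\varsigma,\alpha\in\R$, $v\in\C^{n-2}$, the matrix $S$ is Hermitian, $\ell$ is complex affine, and
$P_0$ is a holomorphic polynomial. The equation $\Delta_0Q=0$ says that $n\varsigma=4\alpha+2\tr S$. Define
\[
g_s(u_1,u_2,w')=\big(e^{s(\alpha+\ell(w)/\eps)}u_1,\ e^{s(\alpha-\ell(w)/\eps)}u_2,\ w'+s(Sw'+yv)\big).
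\]
This map sends $y$ to $e^{2s\alpha}y$, so for small $s$ it acts on $w$ by a linear isomorphism, and it is
invertible. In the coordinates $(\log u_1,y,w')$ it is block triangular, with Jacobian
$e^{2s\alpha}\det(1+sS)$. Since $du_1\wedge du_2=d\log u_1\wedge dy$, the map $g_s$ is admissible, and
$J(g_s)=1-s\varsigma+O(s^2)$.

Along the path $s\mapsto g_s(\bx)$, the functions $l_1,l_2$ have the constant derivatives
$2\alpha\pm2\Rea\ell/\eps$, with $\ell$ evaluated at $\bx$. By \eqref{e:first} the derivative of $z$ is
bounded. Hence $\Pi\circ g_s=\Pi+O(s)$. Again by \eqref{e:first},
\[
\frac{\p\Phi_\eps}{\p l_1}+\frac{\p\Phi_\eps}{\p l_2}=2|y|^2+\eps(p+q),\qquad
\frac{\p\Phi_\eps}{\p l_1}-\frac{\p\Phi_\eps}{\p l_2}=\eps z,
\]
and therefore $\frac d{ds}\Phi_\eps\circ g_s=Q_1\circ\Pi+O(s+\eps)$. These estimates extend to $\{y=0\}$ by
continuity. As $\Phi_\eps=\|\Pi\|^2+O(\eps)$, we can take $g=g_s$ and $P=s\Rea P_0(w)$.
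\end{proof}

\subsection{Improvement of the approximation}

\begin{proposition}\label{p:step}
There are $\theta\in(0,\frac12)$ and $\delta_0,C>0$, depending only on $n$, with the following property. Let
$0<\eps,\delta\le\delta_0$ and let $U$ be an $\eps$-solution on $B_\eps(1)$ with $|U-\Phi_\eps|\le\delta$.
Then there are an admissible $g$ and a pluriharmonic $P$ such that $g(B_\eps(\theta))\subset B_\eps(1)$,
$|J(g)-1|\le C\delta$, and
\[
|J(g)\,U\circ g+P-\Phi_\eps|\le\tfrac12\theta^2\delta\qquad\text{on }B_\eps(\theta).
\]
\end{proposition}

\begin{proof}
It suffices to show that any sequence of data with $\eps_j,\delta_j\to0$ has a subsequence for which the
conclusion holds, with $\theta$ and $C$ depending only on $n$. We omit the index $j$ from $\eps$, $\delta$,
$U$ and $\Phi=\Phi_\eps$.

\smallskip\noindent\textbf{Step 1: the harmonic limit.}
Let $h_j=(U-\Phi)/\delta$, so that $|h_j|\le1$. In unwrapped coordinates, \eqref{e:flat} and Corollary
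\ref{c:savin} show that $h_j$ solves a homogeneous linear equation whose coefficients tend smoothly to those
of the flat Laplacian. By Schauder estimates a subsequence converges in $C^\infty_{loc}$. The limit does not
depend on $\Ima\xi$, because the periods tend to zero. It is thus a function $h(z,w)$ on
$\{\|(z,w)\|<1,\ y\ne0\}$ with $\Delta_0h=0$ and $|h|\le1$. Moreover $h_j-h\circ\Pi\to0$ uniformly over
compact subsets of this set.

Being bounded, $h$ extends harmonically across $\{y=0\}$. Let $Q$ be its Taylor polynomial of degree two at
the origin. It is harmonic, and its coefficients are bounded in terms of $n$. Apply Lemma \ref{l:variation}
to $-Q$ with $s=\delta$. For large $j$ the $\eps$-solution $\tilde U=J(g)\,U\circ g+P$ is defined near the
closure $\bar B$ of $B_\eps(\frac12)$, and on $\bar B$
\[
\tilde h:=(\tilde U-\Phi)/\delta=J(g)\,h_j\circ g-Q\circ\Pi+o(1).
\]
So there is $K=K(n)\ge1$ such that $|\tilde h|\le K$ on $\bar B$ and, for each fixed $\eta>0$,
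\begin{equation}\label{e:cubic}
|\tilde h|\le K\|\Pi\|^3+o(1)\qquad\text{on }\bar B\cap\{|y|\ge\eta\}.
\end{equation}

\smallskip\noindent\textbf{Step 2: the points near $y=0$.}
Put $\theta=1/(100K)$ and $M=32K/\theta$. For either sign consider on $\bar B$ the function
\[
E=\pm\tilde h-M\Phi^2+\theta^3|y|^{1/2}.
\]
It is negative on the boundary, where $\Phi=\frac14$. We have
$\delta E=\pm(\tilde U-V)+\theta^3\delta|y|^{1/2}$ with $V=\Phi\pm M\delta\,\Phi^2$, and
$0\le dd^c\Phi^2\le6\Phi\,\beta_\eps\le2\beta_\eps$ by \eqref{e:second}. Lemma \ref{l:barrier} applies with
$\sigma=2M\delta$ and $\kappa=\theta^3\delta$. Since $\kappa/\sigma$ is independent of $j$, an interior
maximum of $E$ lies in $\{|y|\ge\eta\}$ for some $\eta=\eta(n)>0$. At such a point we use \eqref{e:cubic} and
$\|\Pi\|^3\le\theta^3+\Phi^2/\theta$ to get $E\le(K+1)\theta^3+o(1)$. This bound then holds on all of
$\bar B$. On $B_\eps(\theta)$ it gives, for large $j$,
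\[
|\tilde h|\le M\theta^4+(K+1)\theta^3+o(1)\le34K\theta^3+o(1)\le\tfrac12\theta^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stability}]
We again omit $j$. Apply Proposition \ref{p:step}, rescale by $\Lambda_\theta$, and repeat. After $k$ steps
we have an $\eps_k$-solution $U^{(k)}$ on $B_{\eps_k}(1)$, where $\eps_k=\theta^{-k}\eps$, and an admissible
map $g_k:B_{\eps_k}(1)\to B_\eps(1)$, such that
\[
|U^{(k)}-\Phi_{\eps_k}|\le2^{-k}\delta,\qquad dd^cU^{(k)}=\theta^{-2k}J_k\,g_k^*dd^cU .
\]
Here $J_k=\prod_{m<k}(1+O(2^{-m}\delta))=1+O(\delta)$. Stop at the first $k\ge0$ with
$\eps_k\ge\delta^{1/4}$. For large $j$ all earlier steps are allowed, and the final $\eps_k$ tends to zero as
$j\to\infty$. The function $\eps_k^{-2}U^{(k)}\circ\Lambda_{\eps_k}$ is a $1$-solution on $B_1(1/\eps_k)$
which differs from $\Phi_1$ by at most $\delta^{1/2}$. By Theorem \ref{t:savin} it converges smoothly to
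$\Phi_1$. Its complex Hessian is $J_k\,\eps^{-2}(g_k\circ\Lambda_{\eps_k})^*dd^cU$, which proves the theorem.
\end{proof}

\section{The neck region and the model potential}\label{s:neck}

We now return to $X_t$ and write $\omega=\omega_{CY,t}$. In this section we find coordinates near $D$, fix
the scales, and define the function with which the potential of $\omega$ will be compared.

\subsection{Adapted charts}

\begin{lemma}\label{l:charts}
Each $\bx_0\in D$ has a holomorphic chart $(\zeta_1,\zeta_2,w)$ on $\PP$, with $w=(y,w')\in\C\times\C^{n-2}$,
in which $\zeta_i$ is a defining function of $\{s_i=0\}$ and
\begin{equation}\label{e:normalform}
\frac{\Omega_\PP}{F_t}=\frac{d\zeta_1\wedge d\zeta_2\wedge dw}{\zeta_1\zeta_2-ty}\qquad\text{for all }t .
\end{equation}
Moreover $\omega_D=dd^c|w|^2$ at $\bx_0$, and $w_0:=w(\bx_0)$ equals $0$ if $\bx_0\in H$ and $(1,0)$
otherwise.
\end{lemma}

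\begin{proof}
Trivialize $\cO(1)$ near $\bx_0$. Suppose first that $\bx_0\in H$. By (iv) we can complete $\zeta_i=s_i$ and
$y=-f$ to a chart centered at $\bx_0$. Then \eqref{e:normalform} holds up to a nowhere vanishing holomorphic
factor $G$, independent of $t$, on the right. The function
$E=\int_0^1G(s\zeta_1,\zeta_2,sy,w')\,ds$ solves $E+\zeta_1\p_{\zeta_1}E+y\,\p_yE=G$, so the substitution
$(\zeta_1,y)\mapsto(E\zeta_1,Ey)$ has Jacobian $EG$. It multiplies the denominator by $E$, and hence removes
$G$. Now $\Omega_D=\pm dw$, so $\det\omega_D=1$. A linear change $(y,w')\mapsto(\alpha y,Sw'+yv)$ of
determinant one, together with $\zeta_1\mapsto\alpha\zeta_1$, preserves \eqref{e:normalform} and makes
$\omega_D$ standard at $\bx_0$.

If $\bx_0\notin H$, complete $\zeta_1=s_1$ and $\zeta_2=-s_2/f$ to a centered chart, using (iii). The form
becomes $G\,d\zeta_1\wedge d\zeta_2\wedge dw/(\zeta_1\zeta_2-t)$. Replacing $y$ by $\int_0^yG\,dy$ removes
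$G$, and a linear change of $w$ of determinant one makes $\omega_D$ standard at $\bx_0$. Finally replace
$(\zeta_1,y)$ by $((1+y)\zeta_1,1+y)$.
\end{proof}

In such an \emph{adapted chart},
\begin{equation}\label{e:residue}
X_t=\{\zeta_1\zeta_2=ty\},\qquad\Omega_t=\pm\frac{d\zeta_i}{\zeta_i}\wedge dw,\qquad\det\omega_D=1 .
\end{equation}
We choose a potential $\rho$ of $\omega_\PP$ in the chart, so that $\rho_D(w)=\rho(0,0,w)$ satisfies
$\rho_D=|w|^2+O(|w-w_0|^3)$. The \emph{radius} of the chart is a number $r\in(0,1)$ such that, on
$\{|w-w_0|\le r\}$, the chart is defined and
\begin{equation}\label{e:radius}
-\tfrac14dd^c|w|^2\le dd^c(\rho_D-|w|^2)\le\tfrac14dd^c|w|^2 .
\end{equation}

\subsection{Volume and the choice of scales}

Let $L=\log|t|^{-2}$. Define $\eps=\eps(t)>0$ and the numbers $A_i,\lambda_i$ by
\begin{equation}\label{e:scales}
\omega^n=n!\,\eps^2|\Omega_t|^2,\qquad A_i=\frac1{nk_i\eps^2},\qquad\lambda_i=\frac1{k_iA_i^{1/n}} .
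\end{equation}
With this choice $(\lambda_i\omega_{TY,i})^n=n!\,\eps^2|\Omega_0|^2$ and $A_1=x_*(A_1+A_2)$.

\begin{lemma}\label{l:volume}
We have $A_1+A_2=L+O(1)$, and $\nu_t(\{a_i\le a\})=a/L+O(1/L)$ uniformly for $0\le a\le A_i$. In particular
$\eps^{-2}\asymp L$.
\end{lemma}

\begin{proof}
Outside a fixed neighborhood of $D$ the mass of $|\Omega_t|^2$ is bounded. Near $D$ use a partition of unity
$\{\chi\}$ subordinate to adapted charts with $|\zeta_1|,|\zeta_2|<r_0$. Over a given $w$ with $y\neq0$, the
hypersurface is the annulus $|ty|/r_0<|\zeta_1|<r_0$, with the measure $d\log|\zeta_1|^2\,d\arg\zeta_1$. Its
mass is $2\pi(L-\log|y|^2)+O(1)$, and the part where $a_i\le a$ has mass $2\pi a+O(1)$ for $0\le a\le L$.
Furthermore $\chi=\chi(0,0,w)+O(|\zeta_1|+|\zeta_2|)$, where the error has bounded integral, and $\log|y|$ is
integrable. With $V_D=\int_D|\Omega_D|^2$ we obtain
\[
\int_{X_t}|\Omega_t|^2=2\pi V_DL+O(1),\qquad\int_{\{a_i\le a\}}|\Omega_t|^2=2\pi V_Da+O(1).
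\]
Now $\int_{X_t}\omega^n=(2\pi)^n(n+2)$ and $(n-1)!\,V_D=(2\pi)^{n-1}d_1d_2$. Hence
$A_1+A_2=(n+2)/(nd_1d_2\eps^2)=L+O(1)$, and the lemma follows.
\end{proof}

On $X_t$ we define
\[
z_i=\eps(A_i-a_i)\in[-\infty,\infty),\qquad\hat z=\max\{z_1,z_2,0\},\qquad W_i(s)=\{z_i\ge s\}.
\]
Since $a_1+a_2=L-\log|f|^2+c_1+c_2$ on $X_t$, Lemma \ref{l:volume} gives
\begin{equation}\label{e:sum}
z_1+z_2\le C\eps .
\end{equation}
So $X_t$ consists of two disjoint compact \emph{sides} $W_1(1),W_2(1)$ and the \emph{middle}
$\{\hat z\le1\}$. For each $K$, the set $\{\hat z\le K\}$ shrinks towards $D$ in $\PP$ as $t\to0$.

\subsection{The model potential}

Let $\pi_i$ be a smooth retraction onto $Y_i$ of a neighborhood of $Y_i$ in $\PP$. Let $\chi:\R\to[0,1]$ be
smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. On $W_i(1)$ put
\begin{gather}
\Theta_{i,t}=\chi(\eps a_i)\,\Theta_i\circ\pi_i+\big(1-\chi(\eps a_i)\big)\frac n{n+1}a_i^{\frac{n+1}n},
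\label{e:Theta}\\
\psi_i=\lambda_i\Theta_{i,t}-\frac{a_i}{k_i}+\frac{A_i}{(n+1)k_i},\qquad
\omega_i=\omega_\PP+dd^c\psi_i=\lambda_i\,dd^c\Theta_{i,t}.\notag
\end{gather}
Where $a_i\ge2/\eps$, formula \eqref{e:calabi} becomes
\begin{equation}\label{e:side}
\omega_i=(a_i/A_i)^{\frac1n}\,\omega_\PP+(a_i/A_i)^{\frac1n-1}\sq\,\p z_i\wedge\bp z_i .
\end{equation}
In an adapted chart put $\xi_i=\eps(\log\zeta_i+A_i/2)$. By \eqref{e:residue} and \eqref{e:scales}, $\omega$
has determinant one in the coordinates $(\xi_i,w)$. On $W_i(1)\cap\{a_i\ge1/\eps\}$ both $\zeta_1$ and
$\zeta_2$ are $O(e^{-1/(2\eps)})$, by \eqref{e:sum}. As $\zeta_i=e^{\xi_i/\eps-A_i/2}$ and
$\zeta_{3-i}=ty/\zeta_i$, they are $O(\eps^\infty)$ together with all derivatives in $(\xi_i,w)$. The function
$\varrho_i=a_i+\log|\zeta_i|^2$ is smooth on the chart. So in this region, with all derivatives,
\begin{equation}\label{e:sidecoords}
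\omega_\PP=\omega_D+O(\eps^\infty),\qquad z_i=\xi_i+\bar\xi_i-\eps\varrho_i(0,0,w)+O(\eps^\infty).
\end{equation}

\begin{lemma}\label{l:error}
On $W_i(1)$ the form $\omega_i$ is K\"ahler and $\omega_i^n=(1+O(\eps^\infty))\,\omega^n$.
\end{lemma}

\begin{proof}
Where $a_i\ge2/\eps$ we have $c\eps\le a_i/A_i\le1$. Then \eqref{e:side}, \eqref{e:sidecoords} and
$\det\omega_D=1$ show that $\omega_i$ is positive and has determinant $1+O(\eps^\infty)$.

Where $a_i\le2/\eps$ we have $|s_i|\ge ce^{-1/\eps}$, while $|t|\le e^{-c/\eps^2}$. In finitely many fixed
charts along $Y_i$, the equation $s_{3-i}=-tf/s_i$ exhibits this part of $X_t$ as a holomorphic graph over
$Y_i$, of $C^3$ norm at most $|t|e^{C/\eps}$. In the coordinates of $Y_i$, the same bound holds for
$\Omega_t-\Omega_0$. Between the graph and $Y_i$, formula \eqref{e:Theta} defines a function of $C^3$ norm at
most $e^{C/\eps}$. Hence the complex Hessians of its restrictions to $X_t$ and to $Y_i$ differ by
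$O(\eps^\infty)$. The restriction to $Y_i$ equals $\Theta_i$ where $a_i\le1/\eps$. Elsewhere its complex
Hessian differs from $\omega_{TY,i}$ by $O(\eps^\infty)$ in the Tian-Yau norm, by Theorem \ref{t:TY}. We
conclude using $\omega_{TY,i}\ge c\,\omega_\PP$ and $(\lambda_i\omega_{TY,i})^n=n!\,\eps^2|\Omega_0|^2$.
\end{proof}

The \emph{model potential} is the bounded function $\psi$ on $X_t$ given by
\[
\psi=\psi_i\ \text{ on }W_i(1),\qquad\psi=\tfrac12\hat z^2\ \text{ on }\{\hat z<1\}.
\]
For $a_i\ge2/\eps$, $\psi_i$ is an explicit function of $a_i$. This function vanishes to second order at
$A_i$, its second derivative there is $\eps^2$, and its third derivative is $O(\eps^4)$ for $a_i\geq A_i/2$.
Thus for every fixed $K$
\begin{equation}\label{e:middle}
\psi=\tfrac12\hat z^2+O(\eps)\qquad\text{on }\{\hat z\le K\}.
\end{equation}

\section{Comparison with the Calabi-Yau potential}\label{s:comparison}

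Write $\omega=\omega_\PP+dd^c\phi$ on $X_t$, put $\vf=\phi-\psi$, and normalize $\phi$ by $\sup_{X_t}\vf=0$.
On $W_i(1)$ we have $\omega=\omega_i+dd^c\vf$. The main result of this section is the following.

\begin{theorem}\label{t:C0}
$\osc_{X_t}\vf\to0$ as $t\to0$.
\end{theorem}

We prove it in Section \ref{ss:C0}, and derive finer estimates on the two sides in Section \ref{ss:sides}.

\subsection{Preliminary reductions}

\begin{lemma}\label{l:max}
Uniformly for $1\le s\le\eps A_i/2$, and for either sign,
\[
\sup_{W_i(s)}(\pm\vf)\le\sup_{\{z_i=s\}}(\pm\vf)+O(\eps^\infty).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:error} there is a positive $\tau=O(\eps^\infty)$ with
$(1-\tau)^n\omega_i^n<\omega^n<(1+\tau)^n\omega_i^n$. At an interior maximum of
$\vf+\tau\lambda_i\Theta_{i,t}$ we would have $\omega\le(1-\tau)\omega_i$. At an interior maximum of
$-\vf+\tau\lambda_i\Theta_{i,t}$ we would have $\omega\ge(1+\tau)\omega_i$. Both are impossible, and
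$|\lambda_i\Theta_{i,t}|\le C\eps^{-2}$ on $W_i(1)$.
\end{proof}

Next we place the middle of $X_t$ in the setting of Section \ref{ss:TN}. In an adapted chart put
\[
u_1=e^{A_1/2}\zeta_1,\qquad u_2=t^{-1}e^{-A_1/2}\zeta_2 .
\]
Then $(u_1,u_2,w')$ are holomorphic coordinates on $X_t$, with $u_1u_2=y$ and
$\Omega_t=\pm du_1\wedge du_2\wedge dw'$. So $U=\phi+\rho$ is an $\eps$-solution. Lemma \ref{l:volume} gives
$\eps\log|u_i|^2=z_i+O(\eps)$. For each $K$, the set $\{|z|\le K,\ |w-w_0|\le r\}\subset\C^n$ lies in the
chart when $t$ is small. On this set $\zeta_1,\zeta_2\to0$, and $|z|=\hat z+o(1)$ by \eqref{e:absz}.
Combining this with \eqref{e:Phi} and \eqref{e:middle}, we find that uniformly on it
\begin{equation}\label{e:local}
U-V_0=\vf+o(1),\qquad\text{where}\quad V_0=\Phi_\eps+\rho_D-|w|^2 .
\end{equation}
By \eqref{e:radius} and $dd^c|w|^2\le\beta_\eps$ we have
$\frac34\beta_\eps\le dd^cV_0\le\frac54\beta_\eps$.

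\subsection{The uniform estimate}\label{ss:C0}

\begin{proof}[Proof of Theorem \ref{t:C0}]
Let $M_\pm=\sup_{X_t}(\pm\vf)$, so that $M_+=0$. It suffices to show that every sequence $t\to0$ has a
subsequence along which $M_-\to0$. By Lemma \ref{l:max} there are points $\bx_t^\pm\in\{\hat z\le1\}$ at
which $\pm\vf\ge M_\pm-o(1)$. We may assume that they converge to points $\bx^\pm\in D$. Fix finitely many
adapted charts, including those at $\bx^+$ and $\bx^-$, whose balls $\{|w-w_0|<r\}$ cover $D$.

\smallskip\noindent\textbf{Step 1: moving the extrema away from $H$.}
Fix a sign and work in the chart at $\bx^\pm$. Put
\[
b=\Phi_\eps-|w|^2+2r^{-2}|w-w_0|^2=\tfrac12z^2+\eps(p+q)+2r^{-2}|w-w_0|^2,\qquad N=\{b\le2\}.
\]
The set $N$ is compact. On it $|z|\le2$, $|w-w_0|\le r$ and $|y|\le2$. For a fixed $0<\gamma\le r^2/12$
consider on $N$ the function
\[
E=\pm(U-V_0)-\gamma b+\tfrac\gamma2|y|^{1/2}.
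\]
Since $b(\bx_t^\pm)\le\frac12+o(1)$, formula \eqref{e:local} gives
\[
E(\bx_t^\pm)\ge M_\pm-\tfrac12\gamma-o(1),\qquad E\le\pm\vf-\gamma b+\tfrac34\gamma+o(1)\ \text{ on }N .
\]
Let $\bm y_t^\pm$ be a maximum point of $E$. These inequalities force $b(\bm y_t^\pm)\le\frac54+o(1)$, so the
maximum is interior. The function $V=V_0\pm\gamma b$ satisfies the hypothesis of Lemma \ref{l:barrier} with
$\sigma=\frac12$. Hence there is $\eta>0$, depending on $\gamma$ but not on $t$, such that for small $t$
\begin{equation}\label{e:moved}
|y|\ge\eta,\qquad b\le\tfrac32,\qquad\pm\vf\ge M_\pm-2\gamma\qquad\text{at }\bm y_t^\pm .
\end{equation}

\smallskip\noindent\textbf{Step 2: the limit on the cylinder.}
In each chart use the unwrapped coordinates on $\C\times\{|w-w_0|<r,\ y\ne0\}$, and let
$U_0=\frac12(\xi+\bar\xi)^2+\rho_D(w)$. By \eqref{e:flat} and \eqref{e:local}, $U-U_0=\vf+o(1)$ locally
uniformly. The plurisubharmonic functions $U$ are therefore locally uniformly bounded above. After passing to
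a subsequence, in each chart they converge in $L^1_{loc}$ or tend to $-\infty$ locally uniformly.

Both $dd^cU$ and $dd^cU_0$ are positive with determinant one. By the inequality of arithmetic and geometric
means, $U-U_0$ is subharmonic for the fixed product metric $dd^cU_0=\sq\,d\xi\wedge d\bar\xi+\omega_D$. Its
limit does not depend on $\Ima\xi$, because the periods tend to zero. On the overlap of two charts, the
coordinates $\xi$ differ by $\eps$ times the logarithm of a nowhere vanishing holomorphic function. So the
transition maps converge smoothly to the product of the identity in $\xi$ with the transition maps of $D$.
The limits thus define a single function
\[
\vf_\infty:(D\setminus H)\times\R\to[-\infty,0],
\]
which is subharmonic for a product metric or identically $-\infty$.

Apply Hartogs' lemma at the points $\bm y_t^+$. By \eqref{e:moved} it shows that $\vf_\infty\ge-2\gamma$
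somewhere in $(D\setminus H)\times[-2,2]$, for every small $\gamma$. The set $H\times\R$ has real codimension
two and is polar, so $\vf_\infty$ extends to a subharmonic function on $D\times\R$. This extension is upper
semicontinuous, so it attains its maximum $0$ on $D\times[-2,2]$. By the strong maximum principle
$\vf_\infty\equiv0$. Thus $\vf\to0$ in $L^1_{loc}$ in the unwrapped coordinates.

\smallskip\noindent\textbf{Step 3: the lower bound.}
Take the lower sign in Step 1 and put $V'=V_0-\gamma b+\frac\gamma2|y|^{1/2}$. Then $U-V'=-E$ attains its
minimum over $N$ at $\bm y_t^-$, and this minimum is at most $-M_-+\frac12\gamma+o(1)$. Lift $\bm y_t^-$ to a
point with $|\Ima\xi|\le\pi\eps$. By \eqref{e:moved} and \eqref{e:flat}, a ball about it, of radius $r'$
depending on $\gamma$ but not on $t$, projects into $N\cap\{|y|\ge\eta/2\}$. On this ball
$dd^cV'\ge\frac12\beta_\eps$, which exceeds a quarter of the Euclidean form.

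Apply Lemma \ref{l:abp} with $\min\{\gamma,r'^2/4\}$ in place of $\gamma$. It gives a subset of the ball, of
measure at least $c(\gamma)>0$, on which $U-V'\le-M_-+\frac32\gamma+o(1)$. On this subset
$\vf\le-M_-+3\gamma$ for small $t$. The balls stay in a fixed compact set, on which $\vf\to0$ in $L^1$. Hence
$\limsup M_-\le3\gamma$, and $\gamma$ was arbitrary.
\end{proof}

\subsection{Estimates on the two sides}\label{ss:sides}

For $0<\eta<\frac12$ let $G_i=G_i(\eta)=W_i(2)\cap\{a_i\ge\eta A_i\}$.

\begin{proposition}\label{p:sides}
For fixed $\eta$, the following hold as $t\to0$.
\begin{enumerate}
\item On $G_i$ we have $|\omega-\omega_i|_{\omega_i}\to0$ and
$|dz_i|^2_\omega=2(a_i/A_i)^{1-\frac1n}+o(1)$ uniformly. The level sets of $z_i$ in $G_i$ have uniformly
bounded diameter for $\omega$.
\item The oscillation of $\vf$ on $\{a_i\le A_i/2\}$ is $O(\eps^\infty)$.
\end{enumerate}
\end{proposition}

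\begin{proof}
Each point of $G_i$ is the center of a ball in some coordinates $(\xi_i,w)$, of fixed small radius, on which
$z_i$ varies by less than $1$. On it $a_i/A_i$ varies by $O(\eps)$. Consider a sequence of such balls with
$t\to0$, recentered at $\xi_i=0$. By \eqref{e:side} and \eqref{e:sidecoords}, along a subsequence
$\omega_i$ converges smoothly to
\[
\alpha^{\frac1n}\omega_D+\alpha^{\frac1n-1}\sq\,d\xi_i\wedge d\bar\xi_i\qquad\text{for some }
\alpha\in[\eta,1],
\]
and $dz_i$ converges to $d(\xi_i+\bar\xi_i)$. Theorem \ref{t:C0} and Corollary \ref{c:savin} now give the
first two claims of (1). Together with Lemma \ref{l:error}, they also show that on the concentric balls of
half the radius $\vf$ solves a uniformly elliptic linear equation, with uniformly smooth coefficients and
right-hand side $O(\eps^\infty)$.

In each chart, a level set $\Gamma=\{z_i=s\}\subset G_i$ is a graph $\xi_i+\bar\xi_i=s+O(\eps)$ over the
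variables $w$ and $\Ima\xi_i\in\R/2\pi\eps\mathbb Z$. Since $D$ is compact and connected, $\Gamma$ is covered
by a connected chain of boundedly many of our balls, taken with a quarter of the radius. This proves (1).

For (2) take $\eta=\frac14$ and $2\le s\le\eps A_i/2$. Let $m$ and $M$ be the infimum and supremum of $\vf$
on $W_i(s-1)$. Apply the Harnack inequality along the chain to $\vf-m$ and to $M-\vf$, and add the results.
We get $\osc_\Gamma\vf\le\vartheta(M-m)+O(\eps^\infty)$ with a uniform $\vartheta<1$. Lemma \ref{l:max} then
gives
\[
\osc_{W_i(s)}\vf\le\vartheta\osc_{W_i(s-1)}\vf+O(\eps^\infty).
\]
We iterate this about $\eps A_i/2\ge c/\eps$ times, and note that $W_i(\eps A_i/2)=\{a_i\le A_i/2\}$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We first define $\cF_t$ and describe its fibers. Then we treat the measure and the distance, and finally the
two kinds of bubbles.

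\subsection{The fibration}

\begin{lemma}\label{l:tube}
There is a diffeomorphism $(\pi,\sigma_1,\sigma_2)$ from a neighborhood $\cT$ of $D$ in $\PP$ onto a set
$\{|\sigma_1|,|\sigma_2|<r_0\}$ in $(\cO(k_1)\oplus\cO(k_2))|_D$, such that $|\sigma_i|\asymp|s_i|$ and
$X_t\cap\cT=\{\sigma_1\sigma_2+t\,f\circ\pi=0\}$.
\end{lemma}

\begin{proof}
Choose a smooth retraction $\pi_H$ onto $H$ of a neighborhood of $H$ in $\PP$, and identify $\cO(1)$ there
with $\pi_H^*(\cO(1)|_H)$. By (iv), $(\pi_H,s_1,s_2,f)$ identifies a neighborhood of $H$ with a neighborhood
of the zero section in a vector bundle over $H$. Setting the components $s_1,s_2$ to zero defines, near $H$,
a retraction onto $D$ which does not change the component $f$. Patch it with an arbitrary retraction away
from $H$, using a partition of unity and the nearest point projection for an embedding of $D$ in a Euclidean
space. This gives a retraction $\pi:\cT\to D$.

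Identify $\cO(1)$ on $\cT$ with $\pi^*(\cO(1)|_D)$. After shrinking $\cT$ we have $f=e\cdot f\circ\pi$ for a
smooth nowhere vanishing function $e$. Near $H$ this holds by construction, and elsewhere neither section
vanishes. Put $\sigma_1=s_1/e$ and $\sigma_2=s_2$. By (iii) the resulting map is a diffeomorphism near $D$.
\end{proof}

On $X_t\cap\cT$ define
\[
\mu=e^{A_1}|\sigma_1|^2-e^{A_2}|\sigma_2|^2,\qquad\mathsf h=\sgn(\mu)\log(1+|\mu|).
\]
The product of the two terms of $\mu$ is $e^{A_1+A_2}|t|^2|f\circ\pi|^2$, which is bounded by Lemma
\ref{l:volume}. So the smaller term is bounded, and
\begin{equation}\label{e:height}
\mathsf h=(A_1-a_1)_+-(A_2-a_2)_++O(1).
\end{equation}
Let $A_i'=A_i-C_0$. If $C_0$ is a large constant, then all solutions of $\sigma_1\sigma_2+tf=0$ in the vector
bundle with $-A_2'\le\mathsf h\le A_1'$ satisfy $|\sigma_1|,|\sigma_2|<r_0/2$. Define
\[
\cF_t=\begin{cases}
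x_*\,(1-\mathsf h/A_1')_+^{\frac{n+1}{2n}}&\text{where }\mathsf h\ge0,\\[2pt]
1-(1-x_*)\,(1+\mathsf h/A_2')_+^{\frac{n+1}{2n}}&\text{where }\mathsf h\le0 .
\end{cases}
\]
At a point of $X_t\setminus\cT$, one of $a_1,a_2$ is bounded and the other is $L+O(1)$ or larger. There we
put $\cF_t=0$ if $a_1$ is bounded and $\cF_t=1$ if $a_2$ is bounded. Then $\cF_t$ is continuous and
surjective.

The fibers over $(0,1)$ are level sets of $\mu$. They are preserved by the circle action
$(\sigma_1,\sigma_2)\mapsto(e^{\sq\vartheta}\sigma_1,e^{-\sq\vartheta}\sigma_2)$, which orients the circles.
On such a level set, $|\sigma_1|$ and $|\sigma_2|$ are determined by the point of $D$.

If $\mu>0$, then $\sigma_1\ne0$ and $\sigma_1$ determines $\sigma_2$. So $\sigma_1/|\sigma_1|$ identifies the
level set with the unit circle bundle of $\cO(d_2)|_D$. If $\mu<0$, then $\sigma_2/|\sigma_2|$ identifies it
with the unit circle bundle of $\cO(d_1)|_D$ with the opposite action, that is, with the circle bundle of
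$\cO(-d_1)|_D$. If $\mu=0$, the fiber over a point of $D$ is a circle when $f\ne0$ and the single point
$\sigma_1=\sigma_2=0$ when $f=0$. This proves (3b) and the first sentence of (3c).

\subsection{Measure and distance}

Put
\[
F_1=x_*\,(a_1/A_1)_+^{\frac{n+1}{2n}},\qquad F_2=1-(1-x_*)\,(a_2/A_2)_+^{\frac{n+1}{2n}}.
\]
By \eqref{e:height}, we have uniformly
\begin{equation}\label{e:Fapprox}
\cF_t=F_i+o(1)\ \text{ on }W_i(0),\qquad\cF_t=x_*+o(1)\ \text{ on }\{\hat z\le2\}.
\end{equation}
Lemma \ref{l:volume} then shows that $\nu_t(\{\cF_t\le x\})\to x_*(x/x_*)^{2n/(n+1)}$ for $0<x<x_*$, and
likewise from the other end. The two halves have total mass one in the limit. Differentiating, we find that
$(\cF_t)_*\nu_t$ converges weakly to the measure $\nu$ of Theorem \ref{t:main}.

Next put
\[
R_t=\frac{\sqrt2\,n}{n+1}\,\eps(A_1+A_2)
=\frac{2+o(1)}{n+1}\Big(\frac{n(n+2)}{d_1d_2}\log|t|^{-1}\Big)^{1/2},
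\]
where we used $\eps^2(A_1+A_2)=(n+2)/(nd_1d_2)$ and Lemma \ref{l:volume}. In the rest of this subsection all
lengths refer to $R_t^{-2}\omega$, and $d$ is its distance. We claim that
\begin{equation}\label{e:GH}
\sup_{\bx,\bx'\in X_t}\big|\,d(\bx,\bx')-|\cF_t(\bx)-\cF_t(\bx')|\,\big|\longrightarrow0 .
\end{equation}
As $\cF_t$ is surjective, this implies $\diam(X_t,\omega)/R_t\to1$. Items (1) and (3a) follow, and so does
(2), by the convergence of $(\cF_t)_*\nu_t$.

To prove \eqref{e:GH}, fix a small $\eta$ and let $t$ be small in terms of $\eta$. The constants $C$ below do
not depend on $\eta$. By Proposition \ref{p:sides}(1) and the choice of $R_t$, we have $|dF_i|=1+o(1)$ on
$G_i$, and the level sets of $F_i$ in $G_i$ have diameter $o(1)$. Following the gradient lines of $F_i$ we
obtain
\begin{equation}\label{e:upper}
d(\bx,\bx')\le|F_i(\bx)-F_i(\bx')|+o(1)\qquad\text{for }\bx,\bx'\in G_i .
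\end{equation}
In particular $\diam G_i\le1$.

The complement of $G=G_1\cup G_2$ is the disjoint union of the open sets $E_i=\{a_i<\eta A_i\}$, $i=1,2$, and
$E_0=\{\hat z<2\}$. By Lemma \ref{l:volume} it has $\nu_t$-measure $\eta+o(1)$, while $\nu_t(G_i)\ge1/C$. Let
$\bx\notin G$ and $R=d(\bx,G)$. The ball $B(\bx,R)$ misses $G$, and $B(\bx,R+2)$ contains $G_1$ or $G_2$.
Since $\omega$ is Ricci-flat, the Bishop-Gromov inequality gives $(R/(R+2))^{2n}\le C\eta$. Thus
\[
d(\bx,G)\le C\eta^{\frac1{2n}}\qquad\text{for all }\bx\in X_t .
\]
The boundary of $E_1$ is a single level set, and so is that of $E_2$. The boundary of $E_0$ consists of two
level sets. These are at distance at most $C\eta^{1/(2n)}$, as we see by applying the last inequality to the
midpoint of a shortest path from $W_1(2)$ to $W_2(2)$. Hence each of $E_0,E_1,E_2$ has diameter at most
$C\eta^{1/(2n)}$.

Let $F$ be the continuous function on $X_t$ which equals $F_1$ on $G_1$, is constant on each of
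$E_0,E_1,E_2$, and differs from $F_2$ by a constant on $G_2$. This last constant is $o(1)$. So
$|F-\cF_t|\le C\eta^{1/2}$ by \eqref{e:Fapprox}. The function $F$ is $(1+o(1))$-Lipschitz. Together with
\eqref{e:upper} and the diameter bounds this gives
\[
|F(\bx)-F(\bx')|-o(1)\le d(\bx,\bx')\le|F(\bx)-F(\bx')|+C\eta^{\frac1{2n}} .
\]
Letting $t\to0$ and then $\eta\to0$ proves \eqref{e:GH}.

\subsection{The end bubbles}

Let $\mathcal U$ be a relatively compact open subset of $Z_i$. For small $t$, the retraction $\pi_i$ maps an
open subset of $X_t$ diffeomorphically onto $\mathcal U$. On this subset $a_i$ is bounded, so
\[
\lambda_i^{-1}\omega=dd^c\big(\Theta_i\circ\pi_i+\lambda_i^{-1}\vf\big).
\]
We have $\lambda_i\asymp\eps^{2/n}$. By Proposition \ref{p:sides}(2), after subtracting a constant, the term
$\lambda_i^{-1}\vf$ tends to zero uniformly. Also
$(\lambda_i^{-1}\omega)^n=(n-1)!\,k_i^{n-1}|\Omega_t|^2$.

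Near each point of $Z_i$ the family is a holomorphic submersion over the $t$-disc. So it has fiber
coordinates, holomorphic in $t$, in which this equation says that the determinant is one. Theorem
\ref{t:savin} now shows that $\lambda_i^{-1}\omega$, transported by $\pi_i$, converges smoothly to
$\omega_{TY,i}$ on compact subsets of $Z_i$. The limit is complete, so this is pointed Cheeger-Gromov
convergence. By \eqref{e:height}, $a_1$ is bounded on $\cF_t^{-1}(0)$ and $a_2$ is bounded on
$\cF_t^{-1}(1)$, so the base points can be taken in these fibers. This proves (3d).

\subsection{The deepest bubble}

Let $\bx_t\in H$. It suffices to treat a sequence $t\to0$ along which $\bx_t\to\bx_0\in H$. In the adapted
chart at $\bx_0$ we have $w_0=0$ and $H=\{u_1=u_2=0\}$. By \eqref{e:local} and Theorem \ref{t:C0},
\[
|U-\Phi_\eps|\le C|w|^3+o(1)\qquad\text{on }\{|z|\le2,\ |w|\le r\}.
\]
Translate $w'$ by $w'(\bx_t)=o(1)$, so that $\bx_t$ becomes the origin. The estimate persists with $r/2$ in
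place of $r$. Choose $r_t\to0$ so slowly that the term $o(1)$ is at most $r_t^3$ and $\eps/r_t\to0$. Then
$r_t^{-2}U\circ\Lambda_{r_t}$ is an $(\eps/r_t)$-solution on $B_{\eps/r_t}(1)$, and it differs from
$\Phi_{\eps/r_t}$ by at most $Cr_t$.

Theorem \ref{t:stability} provides holomorphic embeddings $g_t$ into $X_t$ of an exhausting family of domains
in $\C^n$, such that $g_t(0)=\bx_t$ and $\eps^{-2}g_t^*\omega\to\beta_1$ in $C^\infty_{loc}$. The metric
$\beta_1$ is the complete product of the Taub-NUT metric with the flat $\C^{n-2}$. This proves (3c) and
completes the proof of Theorem \ref{t:main}. \qed

\section{Further remarks}\label{s:remarks}

\noindent\textbf{(1)} The error in Theorem \ref{t:C0} is much larger than the size $\eps^{2/n}$ of the
potential on a Tian-Yau bubble, as far as that theorem can tell, and the same is true for the size $\eps^2$
on a Taub-NUT bubble. The missing accuracy is recovered from the equation itself, by Proposition
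\ref{p:sides}(2) at the ends and by Proposition \ref{p:step} along $H$. This is why no correction by a
Green's current has to be built into the model.

\medskip\noindent\textbf{(2)} The gluing construction of \cite{SZ} yields more than its main theorem. It
gives weighted H\"older estimates at all scales, as well as incomplete Calabi-Yau metrics with circle
symmetry on the neck. We do not reprove these further results. In particular, the compactness arguments above
give no rate of convergence in (3c).

\end{document}
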